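# Simulation Matrices by Winning Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urabe and Hasuo proved that two notions of simulation between max-plus automata coincide, one given by linear inequalities on a matrix and the other by a game. Their proof passes through limit-average automata, positional determinacy, and the equivalence of tropical inequalities with mean payoff games. We give a short proof that uses none of these. For each pair of states, take the infimum of the head starts with which Challenger wins. If Challenger cannot win the game itself, these numbers form a simulation matrix. The simulated automaton may even have infinitely many states.

## 1. Introduction

Many quantitative verification problems ask whether one weighted automaton is bounded by another on every word. For max-plus automata this *language inclusion* problem is undecidable [15], so one looks for sufficient conditions that can be checked locally. Simulations are such conditions, and they come in two forms.

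### 1.1. Simulation Matrices

In the framework of Urabe and Hasuo [17], a simulation is a *matrix* that satisfies three families of linear inequalities over the semiring of weights. Such a matrix implies language inclusion [17, Corollary 3.7]. This *soundness* property is derived in [17] from coalgebraic theory. It also has a well-known proof by a single chain of inequalities, which we recall and do not claim to improve.

### 1.2. Simulation Games

The second form is a *game*, adapted in [17] from Chatterjee, Doyen and Henzinger [8]. Challenger builds a run of one automaton, and Simulator answers step by step in the other. There is a *G-simulation* if Challenger cannot force the play to end with his run strictly heavier.

Our subject is the theorem that, over the max-plus semiring, G-simulation is equivalent to the existence of a forward simulation matrix [17, Theorem 6.2]. It is the result of [17] with the most substantial proof. That proof, the only one we know, has four stages.

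1. The automata are turned into limit-average automata on infinite words. To show that the winner is unchanged, one takes a positional strategy, supplied by [12], and modifies it so that it terminates.
2. The resulting game is translated into a mean payoff game, following [8].
3. The matrix inequalities are homogenized and translated into a second mean payoff game, by the theorem of Akian, Gaubert and Guterman [1].
4. The two game graphs are compared.

### 1.3. Contribution: A Simulation Matrix Read Off from the Game

We replace all four stages by one definition:

$$X_{q,p}\;=\;\text{the infimum of the head starts with which Challenger wins from the states } p,q .$$

Challenger has three kinds of move: he opens, steps, or stops. These correspond to the three families of inequalities, and a violated inequality hands him a winning move. Conversely, a simulation matrix tells Simulator how to answer.

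The proof uses no auxiliary automaton, determinacy theorem, fixed point theorem or analysis of cycles, and it relies on no cited result. The underlying principle, that the value of a game satisfies local inequalities, is classical (see Section 5). Our contribution is to show that this principle, applied to the original finite-word game, proves the whole theorem.

### 1.4. Organization of the paper

Section 2 fixes definitions and Section 3 recalls soundness. Section 4 states and proves the main theorem, independently of Section 3. Related work is discussed in Section 5, and Section 6 concludes.

## 2. Preliminaries

### 2.1. Semiring-Weighted Automata

As in [17], a *commutative cppo-semiring* $\mathcal S$ is a commutative semiring with a partial order $\sqsubseteq$ such that zero is least, both operations are monotone, and increasing sequences have suprema. A countable sum is the supremum of its partial sums.

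Our main example is $\mathcal S_{\max,+}=([-\infty,\infty],\max,-\infty,+,0,\le)$, with the convention $(-\infty)+\infty=-\infty$.

**Definition 2.1 (weighted automaton).** An *$\mathcal S$-weighted automaton* $\mathcal A$ over a countable alphabet $\Sigma$ has a nonempty countable state space $Q_{\mathcal A}$, an initial row vector $\alpha_{\mathcal A}$, a transition matrix $M_{\mathcal A}(a)$ for each $a\in\Sigma$, and a final column vector $\beta_{\mathcal A}$. Its *language* is
$$L(\mathcal A)(w)=\alpha_{\mathcal A}M_{\mathcal A}(w)\beta_{\mathcal A},\qquad\text{where } M_{\mathcal A}(a_1\cdots a_k)=M_{\mathcal A}(a_1)\cdots M_{\mathcal A}(a_k).$$

Vectors, matrices and languages are ordered pointwise.

### 2.2. Forward and Backward Simulation Matrices

**Definition 2.2 (simulation matrix [17]).** A *forward simulation matrix* from $\mathcal A$ to $\mathcal B$ is a $Q_{\mathcal B}\times Q_{\mathcal A}$ matrix $X$ such that, for all $a\in\Sigma$,
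$$\alpha_{\mathcal A}\sqsubseteq\alpha_{\mathcal B}X,\qquad XM_{\mathcal A}(a)\sqsubseteq M_{\mathcal B}(a)X,\qquad X\beta_{\mathcal A}\sqsubseteq\beta_{\mathcal B}.$$
We write $\mathcal A\sqsubseteq_{\mathbf F}\mathcal B$ if one exists. A *backward simulation matrix* is a $Q_{\mathcal A}\times Q_{\mathcal B}$ matrix $X$ such that, for all $a\in\Sigma$,
$$\alpha_{\mathcal A}X\sqsubseteq\alpha_{\mathcal B},\qquad M_{\mathcal A}(a)X\sqsubseteq XM_{\mathcal B}(a),\qquad \beta_{\mathcal A}\sqsubseteq X\beta_{\mathcal B}.$$

## 3. Soundness of Simulation Matrices

The following argument is standard; compare [4, 9, 10]. It uses associativity of matrix multiplication. This is automatic for finite state spaces. For countable ones it is presupposed in [17], where matrices are the arrows of a category, and it holds in the plus-times, max-plus and Boolean semirings.

**Proposition 3.1 (soundness).** *Assume that the state spaces are finite, or that multiplication of countable matrices over $\mathcal S$ is associative. If there is a forward or backward simulation matrix from $\mathcal A$ to $\mathcal B$, then $L(\mathcal A)\sqsubseteq L(\mathcal B)$.*

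*Proof.* Matrix multiplication is monotone, so we can move $X$ through a word $w$ one letter at a time. In the forward and backward cases respectively, this gives
$$\alpha_{\mathcal A}M_{\mathcal A}(w)\beta_{\mathcal A}\sqsubseteq\alpha_{\mathcal B}XM_{\mathcal A}(w)\beta_{\mathcal A}\sqsubseteq\alpha_{\mathcal B}M_{\mathcal B}(w)X\beta_{\mathcal A}\sqsubseteq\alpha_{\mathcal B}M_{\mathcal B}(w)\beta_{\mathcal B},$$
$$\alpha_{\mathcal A}M_{\mathcal A}(w)\beta_{\mathcal A}\sqsubseteq\alpha_{\mathcal A}M_{\mathcal A}(w)X\beta_{\mathcal B}\sqsubseteq\alpha_{\mathcal A}XM_{\mathcal B}(w)\beta_{\mathcal B}\sqsubseteq\alpha_{\mathcal B}M_{\mathcal B}(w)\beta_{\mathcal B}.\qquad\square$$

**Remark 3.2 (associativity is needed).** The cppo-semiring axioms alone do not give soundness for infinite automata. Take $[0,1]$ with $\max$ as addition. Let $x\times y=\min(x,y)$ if $x=1$ or $y=1$, and $x\times y=0$ otherwise. Let all transition weights be zero.

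Give $\mathcal A$ one state, with initial weight $1$ and final weight $\frac12$. Give $\mathcal B$ the states $n\ge1$, with initial weights $1-\frac1n$ and final weights $\frac12$. The column of ones is a forward simulation matrix. Yet the empty word has weight $\frac12$ in $\mathcal A$ and $0$ in $\mathcal B$.

## 4. G-Simulation by Threshold Matrices

In this section $\mathcal S=\mathcal S_{\max,+}$ and $Q_{\mathcal B}$ is finite. As in [17, Section 6.1], the weights of the automata lie in $[-\infty,\infty)$. The three conditions on a forward simulation matrix $X$ then read as follows, for all $p,p'\in Q_{\mathcal A}$, $q\in Q_{\mathcal B}$ and $a\in\Sigma$:

$$\alpha_{\mathcal A}(p)\;\le\;\max_{q'}\bigl(\alpha_{\mathcal B}(q')+X_{q',p}\bigr),\tag{open}$$

$$X_{q,p}+M_{\mathcal A}(a)_{p,p'}\;\le\;\max_{q'}\bigl(M_{\mathcal B}(a)_{q,q'}+X_{q',p'}\bigr),\tag{step}$$

$$X_{q,p}+\beta_{\mathcal A}(p)\;\le\;\beta_{\mathcal B}(q).\tag{stop}$$

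### 4.1. The Simulation Game

We use the game of [17, Definition 6.1], recording the weights of the two runs as they are built.

**Definition 4.1 ($\sqsubseteq_{\mathbf G}$).** A *configuration* $(p,u;\,q,v)$ consists of Challenger's state $p\in Q_{\mathcal A}$ and score $u$, and Simulator's state $q\in Q_{\mathcal B}$ and score $v$. Scores lie in $[-\infty,\infty)$.

Challenger *opens* with some $p\in Q_{\mathcal A}$, and Simulator answers with some $q\in Q_{\mathcal B}$. This gives the configuration $(p,\alpha_{\mathcal A}(p);\,q,\alpha_{\mathcal B}(q))$. At a configuration $(p,u;\,q,v)$, Challenger has two options.

- He *steps* by choosing $(a,p')\in\Sigma\times Q_{\mathcal A}$. Simulator answers with some $q'\in Q_{\mathcal B}$, and play continues from
$$\bigl(p',\;u+M_{\mathcal A}(a)_{p,p'};\;\;q',\;v+M_{\mathcal B}(a)_{q,q'}\bigr).$$
- He *stops*. He then wins if and only if $u+\beta_{\mathcal A}(p)>v+\beta_{\mathcal B}(q)$.

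Challenger loses if he never stops. Strategies may depend on the whole history. We write $\mathcal A\sqsubseteq_{\mathbf G}\mathcal B$ if Challenger has no strategy that wins against every strategy of Simulator.

We say that Challenger *wins from* a configuration if he has such a strategy in the game started there. If he has a move after which he wins from every configuration that Simulator can produce, then he wins before that move: he waits for her answer and follows a winning strategy for it.

An *exit path* from $p\in Q_{\mathcal A}$ is a finite, possibly empty, path from $p$ whose transition weights and final weight are all real. A state with no exit path is a *trap state*.

**Theorem 4.2 ([17, Theorem 6.2] for finite $Q_{\mathcal A}$).** *Assume that $\mathcal B$ is finite-state and that $\mathcal A$ has no trap states. Then $\mathcal A\sqsubseteq_{\mathbf F}\mathcal B$ if and only if $\mathcal A\sqsubseteq_{\mathbf G}\mathcal B$. This holds whether or not simulation matrices are allowed to have the entry $\infty$.*

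The proof needs one definition and one lemma.

### 4.2. The Threshold Matrix

**Definition 4.3 (threshold matrix).** For $q\in Q_{\mathcal B}$ and $p\in Q_{\mathcal A}$, put
$$X_{q,p}\;=\;\inf\bigl\{\,r\in\mathbb R\;\bigm|\;\text{Challenger wins from }(p,r;\,q,0)\,\bigr\}.$$

**Lemma 4.4.** *Under the assumptions of Theorem 4.2 we have $X_{q,p}<\infty$, and Challenger wins from $(p,u;\,q,v)$ whenever $u>v+X_{q,p}$.*

*Proof.* Fix an exit path from $p$, of total weight $c\in\mathbb R$. Simulator has finitely many ways to answer it from $q$. Let $d\in\mathbb R$ be an upper bound for their total weights. (Both totals include final weights.) By following the path and stopping, Challenger wins from $(p,u;\,q,v)$ whenever $u+c>v+d$. Taking $v=0$ gives $X_{q,p}\le d-c<\infty$.

Now let $u>v+X_{q,p}$, so that $u$ is real. If $v=-\infty$, the exit path wins. Otherwise, by the definition of $X_{q,p}$, Challenger wins from $(p,r;\,q,0)$ for some real $r<u-v$. His strategy still wins after we add $v$ to both scores and then raise his score from $r+v$ to $u$. $\square$

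**Proof of Theorem 4.2.** Assume $\mathcal A\sqsubseteq_{\mathbf G}\mathcal B$. We check the three inequalities for the threshold matrix $X$, which has no entry $\infty$ by Lemma 4.4.

- Suppose that (open) fails at $p$. Let Challenger open with $p$. Every answer $q'$ satisfies $\alpha_{\mathcal A}(p)>\alpha_{\mathcal B}(q')+X_{q',p}$, so he wins by Lemma 4.4. This contradicts $\mathcal A\sqsubseteq_{\mathbf G}\mathcal B$.

- Suppose that (step) fails at $q,p,a,p'$. Its left-hand side is then real, so there is a real $r<X_{q,p}$ with
$$r+M_{\mathcal A}(a)_{p,p'}>M_{\mathcal B}(a)_{q,q'}+X_{q',p'}\qquad\text{for all }q'.$$
From $(p,r;\,q,0)$ let Challenger play $(a,p')$. After any answer he wins, by Lemma 4.4. This contradicts $r<X_{q,p}$.

- Suppose that (stop) fails at $q,p$. There is likewise a real $r<X_{q,p}$ with $r+\beta_{\mathcal A}(p)>\beta_{\mathcal B}(q)$. Challenger wins from $(p,r;\,q,0)$ by stopping. This again contradicts $r<X_{q,p}$.

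Hence $\mathcal A\sqsubseteq_{\mathbf F}\mathcal B$.

Conversely, let $Y$ be a forward simulation matrix, with entries in $[-\infty,\infty]$. Let Simulator always answer with a state $q'$ that attains the maximum in the relevant instance of (open) or (step) for $Y$. Then every configuration $(p,u;\,q,v)$ of the play satisfies
$$u\le v+Y_{q,p}.\tag{1}$$
Indeed, (1) holds after the opening by (open). It survives a step because
$$u+M_{\mathcal A}(a)_{p,p'}\;\le\;v+Y_{q,p}+M_{\mathcal A}(a)_{p,p'}\;\le\;v+M_{\mathcal B}(a)_{q,q'}+Y_{q',p'}.$$
If Challenger ever stops, (1) and (stop) give
$$u+\beta_{\mathcal A}(p)\;\le\; v+Y_{q,p}+\beta_{\mathcal A}(p)\;\le\; v+\beta_{\mathcal B}(q),$$
and he loses. Hence $\mathcal A\sqsubseteq_{\mathbf G}\mathcal B$. $\square$

### 4.3. Consequences and Discussions

The proof also identifies a canonical simulation.

**Corollary 4.5.** *Under the assumptions of Theorem 4.2, let $\mathcal A\sqsubseteq_{\mathbf G}\mathcal B$. Then the threshold matrix is the greatest forward simulation matrix. Moreover, Simulator has a winning strategy that depends only on her current state and Challenger's latest move.*

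*Proof.* Let $Y$ be any forward simulation matrix. For real $r\le Y_{q,p}$, the configuration $(p,r;\,q,0)$ satisfies (1), so Challenger does not win from it. Thus $Y_{q,p}\le X_{q,p}$. Simulator's strategy in the proof above has the stated form. $\square$

**Example 4.6 (Challenger needs memory).** Let each automaton have one state, with final weight $0$ and a loop on the only letter. The initial and loop weights are $0$ and $1$ in $\mathcal A$, and $5$ and $0$ in $\mathcal B$. Challenger wins by taking six steps and stopping. A strategy that sees only the current states either stops at once or never stops, and so it loses.

This is why the positional strategy used in [17] has to be modified. Definition 4.3 ranges over all strategies, so the issue does not arise. Here Challenger wins with any head start, hence $X=(-\infty)$ and (open) fails.

**Remark 4.7 (on the assumptions).** We never used finiteness of $Q_{\mathcal A}$ or of $\Sigma$. Neither of the two assumptions of Theorem 4.2 can be dropped.

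- *Trap states.* Take one-state automata over one letter, with $(\alpha,M,\beta)=(0,0,-\infty)$ for $\mathcal A$ and $(0,-\infty,0)$ for $\mathcal B$. Challenger can never win. However, (open) requires $X\ge0$ while (step) requires $X=-\infty$.
- *Infinite $\mathcal B$.* Let all transition weights be $-\infty$ and all final weights be $0$. Give $\mathcal A$ one state of initial weight $0$, and give $\mathcal B$ the states $n\ge1$ of initial weight $-\frac1n$. The column with all entries equal to the real number $0$ is a forward simulation matrix. Yet Challenger wins by stopping at once.

## 5. Related Work

The statement of Theorem 4.2 for finite automata is due to Urabe and Hasuo [17]. The use of an exit path, with a bound on what Simulator can gain along it, comes from their appendix. Their route through mean payoff games also yields complexity bounds, which we do not address. Weighted simulation games appear in [8] and in the work of Avni and Kupferman [2].

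The closest precedent for our argument is the theory of *min-cost reachability games* of Brihaye, Geeraerts, Haddad and Monmege [6]. There one player must reach a target while minimizing a sum of weights, and our $X_{q,p}$ is essentially the upper value of such a game. For finite graphs with integer weights, they compute the values by iterating a Bellman operator down from $\infty$ and relating the iterates to games of bounded length. We need only one-step inequalities for the value, so no iteration or convergence argument is required.

The reading of a value as an initial credit, and the invariant (1), are familiar from *energy games* and their progress measures [5, 7]. Amortised bisimulations [14] and the graded simulations of [3] similarly index relations by a tolerated difference in weight.

On the matrix side, the version of Definition 2.2 with equalities is studied in [4, 13]. Versions with inequalities, including greatest simulations, are studied in [9, 10]. Simulations of max-plus automata are also the subject of [11, 16]. We have not had access to the texts of these last two papers and make no claim about their methods.

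## 6. Conclusions and Future Work

The equivalence of forward simulation matrices and G-simulation follows from inspecting one move of the game. Challenger's winning thresholds satisfy the simulation inequalities unless he wins outright, and any solution of those inequalities gives Simulator an invariant.

The argument makes little use of the linearity of the constraints. It is therefore natural to try it on the weighted tree automata of [17, Section 7], whose simulation inequalities are nonlinear. We leave the formulation of a suitable game for future work.
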